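\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\Cc{\mathcal C}
\newcommand\tC{\tilde{\mathcal C}}
\newcommand\hC{\hat{\mathcal C}}
\newcommand\Ec{\mathcal E}
\newcommand\Ic{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\cok{coker}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Pic{Pic}

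\title{Freeness and Tjurina numbers of plane curves of log general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bus\'e, Dimca and Sticlaru showed that pulling back differential forms along a parametrization gives a freeness test for a rational plane curve, and computes its global Tjurina number. We determine the outcome of this test for all rational cuspidal curves whose complement is of log general type: they are free, with exactly two exceptions, the tricuspidal quartic and Orevkov's octic. In particular, every rational cuspidal curve of degree at least five with at least three cusps is free. The proof goes through a new sharp bound for the freeness defect of a reduced plane curve. We also extend the pull-back formulas to all reduced curves and all positive degrees. For the free curves above, a single pull-back map, in degree $\lceil d/2\rceil$ instead of the degree $d$ of the curve, gives the Tjurina number.
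\end{abstract}

\maketitle

\section{Introduction}

The global Tjurina number $\tau(\Cc)$ of a reduced complex plane curve $\Cc:F=0$ of degree $d$, and the property of being free or nearly free, are defined by means of the Jacobian ideal of $F$. When $\Cc$ is rational, Bus\'e, Dimca and Sticlaru \cite{BDS} recover them from a parametrization $\phi:\PP^1\to\PP^2$, using the maps $\phi^j_q$ that pull back the $j$-forms of degree $q$ on $\C^3$. They prove in \cite[Theorem 4.1]{BDS} that the cokernels of $\phi^1_q$ and $\phi^2_q$ compute $\tau(\Cc)$ for $q\geq d$, and in a larger range if $\Cc$ is known to be free. They prove in \cite[Theorem 4.5]{BDS} that the kernels of the maps $\phi^2_q$ decide whether $\Cc$ is free, nearly free, or neither.

This test has to be run on each curve separately, and one would like to predict its outcome from the geometry. For rational cuspidal curves, that is rational curves having only unibranch singularities, many free examples were found in \cite{DS17}. Dimca and Sticlaru conjectured that all these curves are free or nearly free, and proved many cases \cite{DS18,DS18b} using an inequality of Walther \cite{Wal}. The conjecture was recently settled by Zhang \cite{Zh}. He shows that any irreducible curve, with complement $U=\PP^2\setminus\Cc$, satisfies
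\begin{equation}\label{eq:zhang}
\nu(\Cc)\leq\chi(U).
\end{equation}
Here $\nu(\Cc)$ is the freeness defect, which is $0$ for free curves and $1$ for nearly free curves. As $\chi(U)=1$ for a rational cuspidal curve, this leaves open which of the two cases occurs.

In this paper we answer this question whenever $U$ is of log general type: \emph{such a rational cuspidal curve is free, unless it is the tricuspidal quartic or Orevkov's unicuspidal octic.} For the other values of the logarithmic Kodaira dimension, freeness is not determined by the degree and the singularity types. Our starting point is the inequality
\begin{equation}\label{eq:intro}
\nu(\Cc)\leq\chi(U)-\frac{v(\Cc)-1}{4},
\end{equation}
which we prove for every reduced curve, possibly reducible, with $\bar\kappa(U)\geq0$. The number $v(\Cc)$ is the self-intersection of a log canonical divisor, and it is computed from $d$ and the topological types of the singularities. The bound \eqref{eq:intro} is stronger than \eqref{eq:zhang} as soon as $v(\Cc)>1$. For rational nodal curves of large degree it gains a factor close to two, and its integer part is the exact value of $\nu(\Cc)$.

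\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects what we need on free curves and on embedded resolutions. The use of twigs and of their inductances follows Fujita \cite{Fu} and Orevkov--Zaidenberg \cite{OZ}.

In Section \ref{sec:defect}, we prove a slightly stronger form of \eqref{eq:intro}; see Theorem \ref{thm:defect}. We follow a Jacobian syzygy of minimal degree along the resolution, and then apply the Bogomolov--Sommese vanishing theorem. Comparing the Chern classes of a bundle with those of its direct image is a classical idea, see for instance \cite{Wah}, and the behavior of the Tjurina number of a branch under blow-ups was studied in \cite{AABM,GH,Wan}. Our proofs do not use \eqref{eq:zhang}.

Section \ref{sec:cusp} contains our main result, Theorem \ref{thm:main}, on the freeness of rational cuspidal curves.

In Section \ref{sec:forms}, we come back to the maps $\phi^j_q$. Theorem \ref{thm:forms} extends \cite[Theorem 4.1]{BDS} to all reduced curves and all $q\geq1$. Theorem \ref{thm:half} combines it with the preceding sections.

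\section{Preliminaries on freeness and embedded resolutions}\label{sec:prelim}

In this section we fix the notation, define the invariant $v(\Cc)$, and recall some known properties of cusps and of rational cuspidal curves. Throughout the paper, $\Cc:F=0$ is a reduced curve of degree $d\geq3$, with $F\in S=\C[x,y,z]$, and $U=\PP^2\setminus\Cc$.

\subsection{The freeness defect}
Let $J=(F_x,F_y,F_z)$, let $I$ be its saturation, and set $M(F)=S/J$ and $N(F)=I/J$. Let $AR(F)\subset S^3$ be the graded module of syzygies of $F_x,F_y,F_z$, and let $r=mdr(F)$ be its initial degree. The \emph{freeness defect} is $\nu(\Cc)=\max_k\dim N(F)_k$.

The curve is \emph{free} if $\nu(\Cc)=0$. Equivalently, $AR(F)$ is a free module. The degrees $d_1=r\leq d_2$ of a basis are then the exponents, and $d_1+d_2=d-1$. The curve is \emph{nearly free} if $\nu(\Cc)=1$. In this case $r\leq d/2$ and the exponents are $(r,d-r)$; see \cite{DS18}. We set
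$$r_0=\min\{r,\lfloor (d-1)/2\rfloor\},\qquad \sigma=d-1-2r_0\geq0.$$

\begin{thm}\label{thm:known}
For any reduced plane curve, the following hold.
\begin{itemize}
\item[i)] $\dim N(F)_k=\dim N(F)_{3d-6-k}$ for all $k$.
\item[ii)] $\nu(\Cc)=(d-1)^2-r_0(d-1-r_0)-\tau(\Cc)$.
\end{itemize}
\end{thm}
\begin{proof}
See \cite{Se} for i) and \cite[Theorem 1.2]{Di19} for ii).
\end{proof}

The sheaf of logarithmic vector fields along $\Cc$ is the rank two vector bundle $\widetilde{AR(F)}(1)$; see \cite{DSe}. We denote its dual by $\Ec$. If $\Sigma$ is the scheme defined by $J$, the exact sequence
\begin{equation}\label{eq:syz}
0\to\widetilde{AR(F)}\to\Oc_{\PP^2}^3\to\Ic_\Sigma(d-1)\to0
\end{equation}
gives $c_1(\Ec)=d-3$ and $c_2(\Ec)=d^2-3d+3-\tau(\Cc)$. Write $\Delta=4c_2-c_1^2$ for the discriminant of a rank two bundle. Then Theorem \ref{thm:known} ii) becomes
\begin{equation}\label{eq:nu}
4\nu(\Cc)=\Delta(\Ec)+\sigma^2,\qquad \Delta(\Ec)=3(d-1)^2-4\tau(\Cc).
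\end{equation}

\subsection{Resolutions and twigs}
Let $\pi:X\to\PP^2$ be the minimal sequence of blow-ups such that the strict transform $\tC$ is smooth and $D=\pi^{-1}(\Cc)_{\rm red}$ has normal crossings. Denote by $p_1,\dots,p_n$ the centers, and by $H$ the pull-back of a line. Let $E_i$ and $e_i$ be the strict and the total transform in $X$ of the $i$-th exceptional curve. The classes $H,e_1,\dots,e_n$ are an orthogonal basis of $\Pic X$, with $H^2=1$ and $e_i^2=-1$. By the Hodge index theorem and the Riemann--Roch formula, \emph{a $\Q$-divisor $G$ with $G^2>0$ and $G\cdot H\geq0$ is big}.

Let $m_i$ be the multiplicity at $p_i$ of the strict transform of $\Cc$, and $\bar m_i$ that of its reduced total transform. With $K=K_X$ and $L=K+D$, we have
\begin{equation}\label{eq:classes}
K=-3H+\sum e_i,\quad \tC=dH-\sum m_ie_i,\quad L=(d-3)H-\sum(\bar m_i-2)e_i.
\end{equation}
We call $p_i$ an \emph{odd point} if $\bar m_i$ is odd, and we let $o(\Cc)$ be the number of odd points. The logarithmic Kodaira dimension $\bar\kappa(U)$ is the Iitaka dimension of $L$, and $U$ is \emph{of log general type} if $L$ is big.

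By a \emph{twig} we mean a maximal chain $T=T_1+\dots+T_u$ of $\pi$-exceptional curves with $T_1\cdot(D-T_1)=1$ and $T_j\cdot(D-T_j)=2$ for $j\geq2$. Its \emph{tip} is $T_1$. Thus $L\cdot T_1=-1$ and $L\cdot T_j=0$ for $j\geq2$. Distinct twigs are disjoint, since $D$ is connected and contains $\tC$. For a $\Q$-divisor $G$, let $G_T$ be its orthogonal projection on the span of $T_1,\dots,T_u$, and set $G^\circ=G-\sum_TG_T$.

\begin{defn}
The \emph{inductance} of a twig $T$ is $\ind(T)=-L_T^2$. We set $\ind(\Cc)=\sum_T\ind(T)$ and
$$v(\Cc)=(L^\circ)^2=L^2+\ind(\Cc)=(d-3)^2-\sum_i(\bar m_i-2)^2+\ind(\Cc).$$
\end{defn}

\begin{lem}\label{lem:twig}
Let $G$ be a $\Q$-divisor on $X$.
\begin{itemize}
\item[i)] If $G\cdot T_j\leq0$ for all components $T_j$ of all twigs, then $G-G^\circ$ is effective.
\item[ii)] If $G$ is effective, then so is $G^\circ$.
\item[iii)] If $(G-L)\cdot T_j\in2\Z$ for all components of a twig $T$, then $-G_T^2\geq\ind(T)$.
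\end{itemize}
\end{lem}

\begin{proof}
Twigs are negative definite. Hence a divisor supported on them, which meets all their components nonpositively, is effective. This gives i). For ii), we may assume that $G$ contains no component of a twig, and then we apply i) to $-G$.

For iii), let $\alpha_j$ be the determinant of the matrix $(-T_i\cdot T_{i'})_{i,i'\leq j}$, with $\alpha_0=1$ and $\alpha_{-1}=0$. Then $\alpha_j=-T_j^2\alpha_{j-1}-\alpha_{j-2}$, so that $W_j=\sum_{i\leq j}\alpha_{i-1}T_i$ is orthogonal to $T_1,\dots,T_{j-1}$. The $W_j$ are therefore an orthogonal basis of the span of the $T_j$, and
$$-G_T^2=\sum_j\frac{(G\cdot W_j)^2}{-W_j^2}.$$
Since $L\cdot W_j=-1$, every $G\cdot W_j$ is an odd integer, and the claim follows.
\end{proof}

In particular $L-L^\circ$ is effective, and so $v(\Cc)>0$ implies that $U$ is of log general type.

\subsection{Cusps and rational cuspidal curves}\label{ssec:cusps}
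When discussing a single cusp $P$, we number the centers above it as $p_1=P,p_2,\dots,p_n$. For $i\geq2$, the point $p_i$ is a \emph{free point} if it lies on one exceptional curve, and a \emph{satellite} if it lies on two. Thus $\bar m_i-m_i$ is $0$ for $p_1$, it is $1$ for a free point, and it is $2$ for a satellite.

By Enriques' theorem \cite[Chapter 5]{CA}, the points $p_2,\dots,p_n$ split into consecutive \emph{blocks}, one for each Puiseux pair. A block that follows a point of multiplicity $a'$ consists of some free points of multiplicity $a'$, possibly none, then one free point of multiplicity $b'<a'$, and then at least one satellite. Starting from this last free point, the multiplicities are given by Euclid's algorithm: if $c_0=a',c_1=b',c_2,\dots$ are the nonzero remainders, then each $c_j$ with $j\geq1$ is repeated $\lfloor c_{j-1}/c_j\rfloor$ times. In particular, the block ends with at least two points of multiplicity $\gcd(a',b')$.

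We write $(a,b)$ for the pair $(a',b')$ of the last block, and $p_k$ for the last free point. Then $\gcd(a,b)=1$, the integer $a$ divides $m_1,\dots,m_{k-1}$, and
\begin{equation}\label{eq:euclid}
\sum_{i\geq k}m_i=a+b-1,\qquad \sum_{i\geq k}m_i^2=ab.
\end{equation}
Above $P$, the curve $\tC$ meets only the $(-1)$-curve $E_n$, and $E_n\cdot(D-E_n)=3$. The twigs above $P$ have the following standard description; compare \cite{OZ}.
\begin{itemize}
\item[(T1)] The curve $E_k$ is the tip of a twig, whose inductance is $1-b/a$.
\item[(T2)] If there are at least two blocks, the components of all the other twigs lie in the span of $e_1,\dots,e_{k-1}$.
\item[(T3)] If there is one block, there is exactly one other twig. Its tip is $E_1$ and its inductance is $1-a/((k-1)a+b)$.
\end{itemize}
To check these values, note that $\ind(T)$ is the coefficient of the tip in $L_T$. In (T1), take coordinates $x,y$ at $p_k$ with $E_{k-1}:x=0$. Then $aL_T$ is the part of the divisor of $y^a/x^b$ supported on $T$. In (T3), use in the same way the function $x^{(k-1)a+b}/y^a$ at $P$, where $y=0$ has maximal contact with the cusp.

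\medskip

For a rational cuspidal curve $\Cc$ we have $\chi(U)=1$. We denote by $c$ the number of cusps and by $\ell$ the total number of free points, and we set
$$\gamma=-\tC^2,\qquad \rho=K\cdot L.$$

\begin{prop}\label{prop:gt}
Let $\Cc$ be a rational cuspidal curve with $U$ of log general type.
\begin{itemize}
\item[i)] $\rho=L^2+2=7+\gamma-2c-\ell$, and $\rho\geq0$.
\item[ii)] If $c\geq2$, then $v(\Cc)>0$. If $c=2$, then $\gamma\geq1$.
\item[iii)] If $c=1$, then $\gamma\geq2$ and $L^+=L^\circ-\tC/\gamma$ is nef and big. In particular
$$(L^+)^2=L^2+\ind(\Cc)+1/\gamma>0.$$
\end{itemize}
\end{prop}

\begin{proof}
A big divisor meets every nonzero nef class positively. As $L\cdot\tC=c-2$, we get $\gamma\geq1$ when $c\leq2$. If $c=\gamma=1$, then $\tC+E_n$ is nef and orthogonal to $L$, which is again impossible.

By \cite{MT}, the surface $U$ contains no topologically contractible curve. As a consequence, the negative part of the Zariski decomposition of $L$ is the bark of $D$; see \cite[Lemmas 2.1 and 2.4]{Pa}. In our notation, the bark is $\sum_TL_T$ if $c\geq2$ and $\sum_TL_T+\tC/\gamma$ if $c=1$, and its coefficients lie in $[0,1)$. The positive part is nef and big, which gives ii) and iii).

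Since $D$ is a tree of rational curves, $D\cdot L=-2$. Hence $\rho=L^2+2=\chi(\Oc_X(K+L))$. The divisor $L$ is the round-up of its positive part, so the Kawamata--Viehweg vanishing theorem gives $\rho=h^0(K+L)\geq0$. Finally, adjunction gives $\sum m_i-3d=\gamma-2$, and we have $\sum(\bar m_i-m_i-2)=-2c-\ell$. The formula for $\rho$ now follows from \eqref{eq:classes}.
\end{proof}

\begin{rem}
It follows that the multiplicity sequences decide whether $U$ is of log general type. For $c\geq2$ the condition is $v(\Cc)>0$. For $c=1$ the conditions are $\gamma(d-3)>d$ and $v(\Cc)+1/\gamma>0$. By a theorem of Wakabayashi \cite{Wak}, $U$ is always of log general type when $c\geq3$.
\end{rem}

\section{Logarithmic forms, blow-ups and the freeness defect}\label{sec:defect}

In this section $\Cc$ is any reduced curve. We compare $\Ec$ with the bundle $\Omega^1_X(\log D)$, whose Chern classes are $L$ and $\chi(U)$, one blow-up at a time. The comparison gives our bound for $\nu(\Cc)$, and we then test this bound on two families of curves.

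\begin{lem}\label{lem:blow}
Let $\beta:Y'\to Y$ be the blow-up of a point $p$ of a smooth projective surface, with exceptional curve $E$. Let $V'$ be a rank two vector bundle on $Y'$, and set $V=(\beta_*V')^{\vee\vee}$ and $g=\Delta(V')-\Delta(V)$.
\begin{itemize}
\item[i)] We have $g\geq0$, and $g\geq1$ if $c_1(V')\cdot E$ is odd.
\item[ii)] If $A'\subset V'$ is a saturated line subsheaf and $m=(2A'-c_1(V'))\cdot E\geq0$, then $g\geq m^2$.
\end{itemize}
\end{lem}

\begin{proof}
The sheaf $V$ is locally free and agrees with $V'$ away from $p$. So the saturated line subsheaves $A\subset V$ and $A'\subset V'$ correspond bijectively. Any such pair gives exact sequences
$$0\to A\to V\to B\otimes\Ic_Z\to0,\qquad 0\to A'\to V'\to B'\otimes\Ic_{Z'}\to0,$$
where $B,B'$ are line bundles and $Z,Z'$ are finite schemes, of lengths $|Z|,|Z'|$. We have $\Delta(V)=4|Z|-(A-B)^2$, and likewise for $V'$. Since $A'-B'=\beta^*(A-B)-mE$, where $m=(2A'-c_1(V'))\cdot E$, we obtain
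\begin{equation}\label{eq:g}
g=4(|Z'|-|Z|)+m^2.
\end{equation}

To prove i), take a section of a twist of $V$ that does not vanish at $p$, and let $A$ be the saturated subsheaf it defines. Then $p\notin Z$, so $|Z|\leq|Z'|$ and $g\geq m^2$. Moreover $m$ has the parity of $c_1(V')\cdot E$.

To prove ii), twist $V'$ by a multiple of $E$ so that $B'=\beta^*B$. This does not change $V$, $Z'$, $m$ or $g$. Then $A'=\beta^*A\otimes\Oc(-mE)$, and $R^1\beta_*A'=0$ because $m\geq0$. Hence the subsheaf $\beta_*V'$ of $V$ maps onto $B\otimes\beta_*\Ic_{Z'}$, which shows that $\beta_*\Ic_{Z'}\subset\Ic_Z$. As $\Oc_Y/\beta_*\Ic_{Z'}$ embeds in $\beta_*\Oc_{Z'}$, we get $|Z|\leq|Z'|$, and we conclude by \eqref{eq:g}.
\end{proof}

\begin{prop}\label{prop:key}
For any reduced plane curve $\Cc$, the following hold.
\begin{itemize}
\item[i)] $\Delta(\Ec)\leq4\chi(U)-L^2-o(\Cc)$, and $o(\Cc)\geq\ind(\Cc)$.
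\item[ii)] If $r<d/2$, there is a class $\eta\in L+2\Pic X$ with $\eta\cdot H=\sigma$, such that $\eta^\circ+L^\circ$ is not big and
$$4\nu(\Cc)\leq4\chi(U)-L^2+\eta^2.$$
\end{itemize}
\end{prop}

\begin{proof}
Set $V=\Omega^1_X(\log D)$, so that $\Delta(V)=4\chi(U)-L^2$. Push $V$ down through the $n$ blow-ups, taking the double dual at each step. The resulting bundle on $\PP^2$ agrees with $\Ec$ outside a finite set, so it is $\Ec$. Let $g_i$ be the drop of the discriminant at the step corresponding to $p_i$. Put $\epsilon_i=1$ if $p_i$ is odd, and $\epsilon_i=0$ otherwise.

By \eqref{eq:classes} and Lemma \ref{lem:blow} i), we have $g_i\geq\epsilon_i$. This proves the first inequality in i). The divisor $G=\sum\epsilon_ie_i$ satisfies the hypothesis of Lemma \ref{lem:twig} iii) for every twig, and the span of the $e_i$ is negative definite. Hence $o(\Cc)=-G^2\geq-\sum_TG_T^2\geq\ind(\Cc)$.

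Assume now that $r<d/2$, so that $r=r_0$. A syzygy of degree $r$ gives a subsheaf $\Oc(1-r)$ of $\Ec^\vee\simeq\Ec(3-d)$, which is saturated by the minimality of $r$. Thus we have a saturated subsheaf $\Oc(d-2-r)\subset\Ec$. Let $A\subset V$ be the corresponding saturated line subsheaf, and write
$$\xi=2A-L=\sigma H-\sum n_ie_i,\qquad n_i\equiv\epsilon_i \pmod 2.$$
We define
$$\eta=\sigma H-\sum n_i'e_i,\qquad n_i'=\max\{n_i,\epsilon_i\}.$$
Then $\eta\in L+2\Pic X$, and $\xi-\eta$ is effective. The two parts of Lemma \ref{lem:blow} give $g_i\geq (n_i')^2$. Therefore, by \eqref{eq:nu},
$$4\nu(\Cc)=\Delta(V)-\sum g_i+\sigma^2\leq\Delta(V)+\eta^2.$$

Let $\Gamma$ be a component of a twig. The map $A\to V$ vanishes at finitely many points only, so $A|_\Gamma\to V|_\Gamma$ is nonzero. The residue sequence presents $V|_\Gamma$ as an extension of $\Oc_\Gamma$ by a line bundle of degree $L\cdot\Gamma\leq0$. Hence $A\cdot\Gamma\leq0$. By Lemma \ref{lem:twig} i) and ii), the class
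$$2A-(\eta^\circ+L^\circ)=2(A-A^\circ)+(\xi-\eta)^\circ$$
is effective. Now the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV} says that a line subsheaf of $\Omega^1_X(\log D)$ has Iitaka dimension at most one. So $A$ is not big, and neither is $\eta^\circ+L^\circ$.
\end{proof}

For unibranch singularities, the first inequality in i) is a global form of the lower bound for the Tjurina number found in \cite{AABM,GH}. We can now prove the main result of this section.

\begin{thm}\label{thm:defect}
Let $\Cc$ be a reduced plane curve of degree $d\geq3$ with $\bar\kappa(U)\geq0$, for instance a curve with $v(\Cc)>0$.
\begin{itemize}
\item[i)] If $d$ is odd or $r<d/2$, then $\nu(\Cc)\leq\chi(U)-v(\Cc)/4$.
\item[ii)] If $d$ is even and $r\geq d/2$, then $\nu(\Cc)\leq\chi(U)-(v(\Cc)-1)/4$.
\end{itemize}
\end{thm}

\begin{proof}
If $r\geq d/2$, then $\sigma=0$ for odd $d$ and $\sigma=1$ for even $d$. The result then follows from \eqref{eq:nu} and Proposition \ref{prop:key} i).

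If $r<d/2$, take $\eta$ as in Proposition \ref{prop:key} ii). A positive multiple of $L$ is effective, and the same holds for $L^\circ$ by Lemma \ref{lem:twig} ii). Hence $\eta^\circ$ is not big. Since $\eta^\circ\cdot H=\sigma\geq0$, this forces $(\eta^\circ)^2\leq0$. By Lemma \ref{lem:twig} iii),
\begin{equation}\label{eq:eta}
\eta^2\leq(\eta^\circ)^2-\ind(\Cc).
\end{equation}
It follows that $4\nu(\Cc)\leq4\chi(U)-L^2-\ind(\Cc)=4\chi(U)-v(\Cc)$.
\end{proof}

The next example shows that equality occurs in every degree $d\geq4$.

\begin{exmp}
Let $\Cc$ be a nodal curve of degree $d\geq4$. Then $v(\Cc)=(d-3)^2$ and $\chi(U)=d^2-3d+3-\tau(\Cc)$. So \eqref{eq:nu} reads $4\nu(\Cc)=4\chi(U)-v(\Cc)+\sigma^2$, and Theorem \ref{thm:defect} is an equality. If moreover $\Cc$ is rational, then $\nu(\Cc)=\lfloor d^2/4\rfloor$, whereas the right-hand side of \eqref{eq:zhang} is $(d^2-3d+4)/2$.
\end{exmp}

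When $L^\circ$ is nef, $v(\Cc)$ is the volume of $L$. It is tempting to replace $v(\Cc)$ by this volume in general, but the resulting statement is false, even with a smaller positive constant in place of $1/4$.

\begin{exmp}
For $g\geq2$, consider the curve of degree $d=2g+2$ and genus $g$
$$\Cc:\ (yz^g-x^{g+1})^2-z(x^{2g+1}+z^{2g+1})=0.$$
Its only singularity is a cusp at $(0:1:0)$, with multiplicity sequence $(2g,2^{g},1,1)$, where exponents denote repetitions. The semigroup of this cusp is $\langle2g,2g+2,2g(g+1)+1\rangle$, and its Milnor number is $\mu=4g^2$. By \cite{LP}, every branch with semigroup $\langle2p,2q,2pq+1\rangle$, where $1<p<q$ are coprime, has $\tau=\mu-(p-1)(q-1)$. Hence $\tau(\Cc)=3g^2+g$ and $\Delta(\Ec)=8g+3$, so that $\nu(\Cc)\geq2g+1=\chi(U)$.

On the other hand, let $\Gamma=H-e_1-e_2$ be the strict transform of the line $z=0$. The class
$$L-(g-1)\Gamma-\sum_{i=2}^{g}(g+1-i)E_i=gH-(g-1)e_1-\sum_{i=2}^{g+1}e_i-e_{g+3}$$
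has self-intersection $g-2$. By the Riemann--Roch formula, the volume of $L$ is at least $g-2$.
\end{exmp}

\section{Freeness of rational cuspidal curves}\label{sec:cusp}

The aim of this section is to prove the following result. We treat the cases $r<d/2$ and $r\geq d/2$ in turn, and then we study the octic which appears in the second case.

\begin{thm}\label{thm:main}
Let $\Cc$ be a rational cuspidal plane curve whose complement is of log general type. Then $\Cc$ is free, unless it is projectively equivalent to one of the following two curves.
\begin{itemize}
\item[i)] The quartic with three cusps, which is nearly free with exponents $(2,2)$.
\item[ii)] Orevkov's octic \cite{Or}, parametrized by
$$t\mapsto\big(t^3(p^3-t^6)\,:\,t^6p\,:\,p^5-2t^6p^2+t^9(1+t)\big),\qquad p=1-t+t^2,$$
which is nearly free with exponents $(4,4)$.
\end{itemize}
\end{thm}

Together with Wakabayashi's theorem, it has the following consequence.

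\begin{cor}\label{cor:three}
A rational cuspidal plane curve of degree $d\geq5$ with at least three cusps is free.
\end{cor}

\subsection{Curves with a syzygy of small degree}
With two or more cusps, Theorem \ref{thm:defect} will suffice. With one cusp, $v(\Cc)$ can be negative, and we need a finer estimate on the last block. We use the notation of Section \ref{ssec:cusps} and the following remark: if $y_1,\dots,y_h$ are real numbers and $y_i-y_1$ is an odd integer for all $i\geq2$, then
\begin{equation}\label{eq:elem}
y_1^2+\dots+y_h^2\geq1-1/h.
\end{equation}
This is clear if $|y_1|\geq1$. Otherwise the sum is at least $y_1^2+(h-1)(1-|y_1|)^2$, whose minimum is $1-1/h$.

\begin{lem}\label{lem:last}
Consider a cusp, a number $0\leq\lambda\leq1/2$, and real numbers $w_i\in\lambda m_i+\bar m_i+2\Z$. Then $Q=\sum_{i\geq k}w_i^2$ satisfies $Q\geq1/2$ and
$$Q\geq1-\frac ba+\frac{(1-2\lambda)^2}{2}.$$
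If $a>2b$, one can add $1/12$ to the right-hand side.
\end{lem}

\begin{proof}
At a point of multiplicity one, we have $|w_i|\geq\lambda$ if the point is free, and $|w_i|\geq1-\lambda$ if it is a satellite. Put $\theta=1/2-\lambda\geq0$. If $b=1$, then
\begin{align*}
Q\geq\lambda^2+(a-1)(1-\lambda)^2&=1-\frac1a+a\Big(\theta+\frac12-\frac1a\Big)^2\\
&\geq1-\frac1a+2\theta^2+\frac{(a-2)^2}{4a},
\end{align*}
and the last term is at least $1/12$ for $a\geq3$.

If $b\geq2$, set $h=\lfloor a/b\rfloor$. The points $p_k,\dots,p_{k+h-1}$ have multiplicity $b$, and only the first one is free. By \eqref{eq:elem} they contribute at least $1-1/h$ to $Q$. The points $p_{n-1}$ and $p_n$ are satellites of multiplicity one, and they contribute at least $2(\theta+1/2)^2\geq1/2+2\theta^2$. Thus $Q\geq1/2$. Since $b/a>1/(h+1)$, we also get
$$Q\geq1-\frac ba+2\theta^2+\Big(\frac12-\frac1{h(h+1)}\Big).$$
The last term is nonnegative, and it is at least $1/3$ if $a>2b$.
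\end{proof}

\begin{prop}\label{prop:small}
Let $\Cc$ be a rational cuspidal curve with $U$ of log general type. If $r<d/2$, then $\Cc$ is free.
\end{prop}

\begin{proof}
If $c\geq2$, then $v(\Cc)>0$, and Theorem \ref{thm:defect} i) gives $\nu(\Cc)<1$.

Suppose that $c=1$ and $\nu(\Cc)\geq1$, and take $\eta$ as in Proposition \ref{prop:key} ii). Using Proposition \ref{prop:gt}, we get
\begin{equation}\label{eq:lower}
\eta^2\geq L^2=\rho-2>-\ind(\Cc)-1/\gamma.
\end{equation}
By \eqref{eq:eta}, this implies $(\eta^\circ)^2>-1/\gamma$. The curve $\tC$ is disjoint from the twigs and $L\cdot\tC=-1$, so $u=\eta^\circ\cdot\tC=\eta\cdot\tC$ is an odd integer. Let $\varepsilon=\pm1$ be its sign, and set $\zeta=\eta^\circ+\varepsilon\tC/\gamma$. Then
$$\zeta^2=(\eta^\circ)^2+\frac{2|u|-1}{\gamma}>0,\qquad \eta^\circ+L^\circ=\zeta+L^++\frac{1-\varepsilon}{\gamma}\,\tC.$$
The second equality shows that $\zeta$ is not big. Therefore $\zeta\cdot H=\sigma+\varepsilon d/\gamma<0$. In other words, $u\leq-1$, and $\lambda=\sigma/d$ satisfies $0\leq\lambda<1/\gamma\leq1/2$.

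The class $w=\eta-\lambda\tC$ is orthogonal to $H$. Hence $w=\sum w_ie_i$, with $w_i\in\lambda m_i+\bar m_i+2\Z$, and
$$\sum_i w_i^2=-\eta^2+2\lambda u+\gamma\lambda^2\leq-\eta^2-2\lambda+\gamma\lambda^2.$$
Note that $\gamma\lambda^2\leq2\lambda$ and that $1/\gamma-2\lambda+\gamma\lambda^2=(1-\gamma\lambda)^2/\gamma\leq(1-2\lambda)^2/2$. So \eqref{eq:lower} gives the two bounds
\begin{equation}\label{eq:two}
\sum_i w_i^2\leq2-\rho,\qquad \sum_i w_i^2<\ind(\Cc)+\frac{(1-2\lambda)^2}{2}.
\end{equation}

Assume first that the cusp has at least two blocks. By (T2), the class $\sum_{i<k}w_ie_i$ has the same intersection numbers as $w$, and hence as $\eta$, with the components of all the twigs not containing $E_k$. By Lemma \ref{lem:twig} iii) and (T1),
$$\sum_{i<k}w_i^2\geq\ind(\Cc)-(1-b/a).$$
Adding the estimate of Lemma \ref{lem:last}, we contradict the second bound in \eqref{eq:two}.

Assume now that there is one block. Then $k=\ell+1$ and $m_1=\dots=m_\ell=a$, and the points $p_2,\dots,p_\ell$ are free. By \eqref{eq:elem}, we have $\sum_{i<k}w_i^2\geq1-1/\ell$. Since $Q\geq1/2$, the first bound in \eqref{eq:two} gives $\rho\leq1$, and so $\ell=5+\gamma-\rho\geq6$. But then $\sum_i w_i^2>1$, so that in fact $\rho=0$. Now \eqref{eq:lower} gives $\ind(\Cc)>3/2$, and (T1) and (T3) imply $a>2b$. They also imply
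$$\ind(\Cc)-\Big(1-\frac ba\Big)<1-\frac1{\ell+1}\leq\sum_{i<k}w_i^2+\frac1{42}.$$
As $1/42<1/12$, Lemma \ref{lem:last} again contradicts the second bound in \eqref{eq:two}.
\end{proof}

\subsection{Curves with few odd points}
When $r\geq d/2$, Proposition \ref{prop:key} leaves room for at most three odd points. Recall that a free point is odd when its multiplicity is even, and that any other point is odd when its multiplicity is odd.

\begin{lem}\label{lem:odd}
Let $P$ be a cusp with $\ell_P$ free points and $o_P$ odd points.
\begin{itemize}
\item[i)] If $a$ is even, then $o_P\geq\ell_P\geq1$, and $o_P=1$ only for the ordinary cusp $A_2$.
\item[ii)] If $a$ is odd, then $o_P\geq3$. If equality holds, then $b=a-2$, and $(m_1,\dots,m_{k-1})$ is either $(a^{\ell_P})$ or $(2a,a^{\ell_P})$, where exponents denote repetitions.
\end{itemize}
\end{lem}

\begin{proof}
The last block contains a satellite of multiplicity one, and it contains at least two of them unless $(a,b)=(2,1)$. These points are odd. If $a$ is even, the $\ell_P-1$ free points before $p_k$ have even multiplicity, so they are odd too. This proves i).

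Let $a$ be odd, and let $p_j$ be the point just before the last block. It has multiplicity $a$ and it is not free, so it is odd. Thus $p_j$, $p_{n-1}$ and $p_n$ are odd points. Suppose that there are no others. Then $b$ is odd, since $p_k$ is free. If $b=1$, there are $a-1$ satellites of multiplicity one, so $a=3$. If $b\geq3$, Euclid's algorithm ends with the remainders $2,1$. The preceding remainder is odd, so it is not the multiplicity of any satellite in the last block. Hence it is $b$, it occurs once, and $a=b+2$.

If $j=1$, we get the first sequence. If $j>1$, then $p_{j-1}$ also has multiplicity $a$, so it must be free. The previous block therefore has $(a',b')=(2a,a)$. All the points before $p_{j-1}$ then have even multiplicity, so none of them is free. As $p_2$ is free, we get $j=3$ and the second sequence.
\end{proof}

\begin{prop}\label{prop:large}
Let $\Cc$ be a rational cuspidal curve with $U$ of log general type. If $r\geq d/2$, then $\Cc$ is either a quartic with three cusps, or an octic with a single cusp, of multiplicity sequence $(3^7,1^3)$.
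\end{prop}

\begin{proof}
The curve is not free and $\sigma\leq1$. So \eqref{eq:nu} and Proposition \ref{prop:key} i) give $4\leq5-L^2-o(\Cc)$, that is
$$o(\Cc)+\rho\leq3.$$
Recall from Proposition \ref{prop:gt} that $\rho\geq0$ and $\ell+\rho=7+\gamma-2c$.

If $c\geq3$, Lemma \ref{lem:odd} shows that $\Cc$ has exactly three cusps, all ordinary. The genus formula gives $d=4$.

If $c=2$, each cusp has at most two odd points, so both cusps are as in Lemma \ref{lem:odd} i). Hence $3+\gamma=\ell+\rho\leq o(\Cc)+\rho\leq3$, which contradicts $\gamma\geq1$.

If $c=1$, then $\ell+\rho=5+\gamma\geq7$, so $\ell>o(\Cc)$. Hence $a$ is odd, $o(\Cc)=3$, $\rho=0$ and $\ell=\gamma+5$. Put $x=a-1\geq2$. We insert the two sequences of Lemma \ref{lem:odd} ii), together with \eqref{eq:euclid}, in the relations
$$3d=\sum m_i+2-\gamma,\qquad d^2=\sum m_i^2-\gamma.$$

For the sequence $(a^\ell)$, we find $3d=(\gamma+7)x+6$ and $d^2=(\gamma+6)x^2+(2\gamma+10)x+4$. Eliminating $d$, we get
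$$\gamma^2+5\gamma-5=6(\gamma+1)/x\leq3\gamma+3.$$
As $\gamma\geq2$, this forces $\gamma=x=2$. Then $d=8$, and the multiplicity sequence is $(3^7,1^3)$.

For the sequence $(2a,a^\ell)$, we find $3d=(\gamma+9)x+8$ and $d^2=(\gamma+10)x^2+(2\gamma+18)x+8$. Hence
$$\gamma^2+9\gamma-9=2(\gamma+9)/x+8/x^2\leq\gamma+11.$$
Again $\gamma=x=2$, and now the sequence is $(6,3^7,1^3)$. The twigs are the $(-3)$-curve $E_1$, the $(-2)$-curve $E_2$, and the twig in (T1). So $\ind(\Cc)=1/3+1/2+2/3=3/2$, and $(L^+)^2=-2+3/2+1/2=0$. This contradicts Proposition \ref{prop:gt} iii).
\end{proof}

\subsection{The octic}
An octic as in Proposition \ref{prop:large} exists, and its complement is of log general type, by \cite{Or}. Its cusp has one Puiseux pair, with semigroup $\langle3,22\rangle$. The Tjurina number is not constant in this topological type, so we have to compute it.

\begin{prop}\label{prop:octic}
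Any rational octic having a cusp with semigroup $\langle3,22\rangle$ is projectively equivalent to the curve in Theorem \ref{thm:main} ii), and it satisfies $\tau(\Cc)\leq36$.
\end{prop}

\begin{proof}
The cusp has Milnor number $42$, so it is the only singular point. In affine coordinates, write it as $y=c_2x^2+\dots+c_7x^7+O(x^{22/3})$. B\'ezout's theorem for the tangent line gives $c_2\neq0$. So the osculating conic is smooth, and we may assume that it is $y=x^2$. Then $c_2=1$ and $c_3=c_4=0$, and B\'ezout's theorem for this conic gives $c_5\neq0$. The projective transformation
$$(x,y)\mapsto\frac{(x+\alpha y,\ y)}{1+2\alpha x+\alpha^2y}$$
preserves the conic and replaces $c_6$ by $c_6+\alpha c_5$. Using also a diagonal transformation, we arrange that $y=x^2+x^5+O(x^7)$. The cubic $xy-x^3-y^3=0$ then meets $\Cc$ only at the cusp, with multiplicity $24$. The conic meets $\Cc$ there with multiplicity $15$, and at one further point.

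Choose a parameter $t$ with $t=0$ at the cusp and $t=\infty$ at this further point. The parametrization has the form $(t^3h:t^6p:g)$, with $\deg h\leq5$ and $\deg p\leq2$. After rescaling, $h(0)=p(0)=g(0)=1$. The equations of the conic and of the cubic pull back to $t^{15}$ and $\beta t^{24}$, for some $\beta\neq0$. This means that
$$pg=h^2+t^9,\qquad h=p^3+\beta t^6.$$
Hence $p$ has degree two and divides $1+\beta^2t^3$. So $p=1-\omega t+\omega^2t^2$, with $\omega^3=\beta^2$. Since $\deg h\leq5$, we have $\beta=-\omega^6$, and therefore $\omega^9=1$. Taking $\omega t$ as a new parameter and rescaling $x$ and $y$, we reduce to $\omega=1$ and $\beta=-1$. This gives the stated parametrization.

Modulo $t^6$ we have $h\equiv p^3$ and $g\equiv p^5$, and moreover $g^3-h^5=-t^6p^{12}+O(t^9)$. It follows that $x=t^3p^{-2}+O(t^9)$ and
$$y-x^2-x^5=t^{15}(g^3-h^5)/g^5=-x^7p+O(t^{24}).$$
Let $u=t+\frac23t^2+\cdots$ be the local parameter such that $x=u^3$. Then
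$$y_1:=y-x^2-x^5+x^7=x^7(t-t^2)+O(t^{24})=u^{22}-\tfrac53u^{23}+O(u^{24}).$$
Define the value of a form $\psi(u)\,\dd u$ to be $1+\operatorname{ord}\psi$. For a plane branch, $\mu-\tau$ is the number of values of K\"ahler differentials that are not in the semigroup \cite{Be}. The forms $x^j(3x\,\dd y_1-22y_1\,\dd x)$, for $0\leq j\leq5$, have the values $26,29,32,35,38,41$. None of these lies in $\langle3,22\rangle$, so $\tau(\Cc)\leq42-6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:small}, \ref{prop:large} and \ref{prop:octic}, a curve that is not free is the octic in ii) or a tricuspidal quartic. The latter is unique up to projective equivalence, being dual to a nodal cubic.

The quartic has $\tau(\Cc)=6$ and the octic has $\tau(\Cc)\leq36$. So $\Delta(\Ec)\geq3$ in both cases, and $\nu(\Cc)\geq1$ by \eqref{eq:nu}. Proposition \ref{prop:small} then gives $r\geq d/2$. Both curves have $L^2=-2$ and $o(\Cc)=3$, so \eqref{eq:nu} and Proposition \ref{prop:key} i) give $\nu(\Cc)\leq1$. They are therefore nearly free, with $r=d/2$.
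\end{proof}

\begin{exmp}
By Corollary \ref{cor:three}, all the curves of degree at least five in the tricuspidal series of Flenner and Zaidenberg \cite{FZ96,FZ00} are free. In the two unicuspidal series of log general type constructed in \cite{Or}, the octic is the only curve that is not free.
\end{exmp}

For a rational cuspidal curve, $\bar\kappa(U)$ is never zero \cite{Or}. Theorem \ref{thm:main} does not cover the two remaining values $-\infty$ and $1$. For each of them, no criterion in terms of the degree and the topological types of the cusps can exist.

\begin{exmp}
For $d\geq5$, the curve $x^d+x^2y^{d-2}+y^{d-1}z=0$ is free, and the curve $x^d+y^{d-1}z=0$ is nearly free; see \cite[Examples 2.6 and 2.12]{BDS}. Both have a single cusp, with semigroup $\langle d-1,d\rangle$, and $\bar\kappa(U)=-\infty$.

The quintic parametrized by $(s^5:s^3t^2:st^4+t^5)$ is free, and the one parametrized by $(s^5:s^3t^2:t^5)$ is nearly free; see \cite[Example 3.10]{BDS}. Both have two cusps, of types $A_4$ and $E_8$. Here $\bar\kappa(U)=1$, because $\bar\kappa(U)\geq0$ for two cusps by \cite{Wak}, and $\gamma=0$ excludes log general type.
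\end{exmp}

\section{Global Tjurina numbers from pull-backs of forms}\label{sec:forms}

In this section we apply the previous results to the pull-back maps of \cite{BDS}. We first define these maps for an arbitrary reduced curve and compute their cokernels in all positive degrees. We then show what can be read from one of them.

\medskip

Let $\phi:\tC\to\PP^2$ be given by the normalization of $\Cc$, and let $\hC\to\tC$ be the pull-back of the $\C^*$-bundle $\C^3\setminus\{0\}\to\PP^2$. Denote by $\Omega^j(\cdot)_q$ the space of regular $j$-forms of weight $q$ for the action of $\C^*$. The natural map $\hC\to\C^3$ induces linear maps
$$\phi^j_q:\Omega^j(\C^3)_q\to\Omega^j(\hC)_q,\qquad j=0,1,2.$$
If $\Cc$ is rational and $\phi=(f_0:f_1:f_2)$, then $\hC$ is the quotient of $\C^2\setminus\{0\}$ by the $d$-th roots of unity. In this case $\Omega^j(\hC)_q=\Omega^j(\C^2)_{qd}$, and the $\phi^j_q$ are the maps studied in \cite{BDS}.

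Let $\delta(\Cc)$ be the sum of the delta invariants of the singularities. Let $\Cc_i$ be the irreducible components of $\Cc$, and $\Cc_i^\vee$ their dual curves, with the convention that $\deg\Cc_i^\vee=0$ for a line. We set
$$\vartheta=\max_i\,\lfloor\deg\Cc_i^\vee/\deg\Cc_i\rfloor.$$

\begin{thm}\label{thm:forms}
Let $\Cc$ be a reduced plane curve of degree $d\geq3$, and let $q\geq1$.
\begin{itemize}
\item[i)] We have $\dim\cok\phi^2_q=\dim M(F)_{q+d-3}-\delta(\Cc)$, and this number equals
$$\tau(\Cc)-\delta(\Cc)+\dim N(F)_{2d-3-q}-\dim AR(F)_{d-2-q}.$$
\item[ii)] We have $\cok\phi^1_q\simeq\cok\phi^0_q\oplus\cok\phi^2_q$, and $\dim\cok\phi^0_q=\delta(\Cc)$ for $q\geq d-2$.
\item[iii)] If $q\geq d-1+\vartheta$, then $\dim\cok\phi^1_q=\tau(\Cc)$ and $\dim\cok\phi^2_q=\tau(\Cc)-\delta(\Cc)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\iota$ be the contraction with the Euler vector field. It identifies $\Omega^2(\hC)_q$ with $H^0((\phi_*\omega_{\tC})(q))$. The subsheaf $\phi_*\omega_{\tC}$ of $\omega_\Cc$ has colength $\delta(\Cc)$, and $H^1((\phi_*\omega_{\tC})(q))=0$ for $q\geq1$. So $\Omega^2(\hC)_q$ has codimension $\delta(\Cc)$ in
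$$H^0(\omega_\Cc(q))\simeq(S/(F))_{q+d-3}.$$
Here a polynomial $h$ corresponds to the residue of $h\,\dd x\wedge\dd y\wedge\dd z/F$ along the cone $F=0$. The restriction of a $2$-form $\alpha$ to this cone is the residue of $\dd F\wedge\alpha/F$. Hence the image of $\phi^2_q$ corresponds to $(J/(F))_{q+d-3}$, which gives the first formula in i). Next, for $k=q+d-3$, we have
$$\dim M(F)_k=\tau(\Cc)+\dim N(F)_k-h^1(\Ic_\Sigma(k)).$$
By \eqref{eq:syz} and Serre duality, $h^1(\Ic_\Sigma(k))=\dim AR(F)_{d-2-q}$. The second formula now follows from Theorem \ref{thm:known} i).

On forms of weight $q$, the operator $\dd\iota+\iota\dd$ is the multiplication by $q$. Therefore $\Omega^1_q=\dd\Omega^0_q\oplus\iota\Omega^2_q$, both on $\C^3$ and on $\hC$. On the surface $\hC$, the same identity shows that $\dd$ is injective on $\Omega^0_q$ and that $\iota$ is injective on $\Omega^2_q$. Both operators commute with the pull-back, so $\im\phi^1_q=\dd(\im\phi^0_q)\oplus\iota(\im\phi^2_q)$. This gives the isomorphism in ii). The claim on $\phi^0_q$ holds because $\Oc_\Cc$ has colength $\delta(\Cc)$ in $\phi_*\Oc_{\tC}$, and $H^1(\Oc_\Cc(q))=0$ for $q\geq d-2$.

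In view of i) and ii), to prove iii) it is enough to show that $I_j=0$ for $j\leq d-2-\vartheta$. On the normalization of $\Cc_i$, the sections $F_x,F_y,F_z$ define the Gauss map. Their common divisor thus has degree $(d-1)\deg\Cc_i-\deg\Cc_i^\vee$, which is greater than $j\deg\Cc_i$. Any $h\in I_j$ vanishes on this divisor, and hence on $\Cc_i$. So $F$ divides $h$, and $h=0$ because $j<d$.
\end{proof}

\begin{rem}
A rational curve has $\deg\Cc^\vee\leq2d-2$, so that $\vartheta\leq1$. Thus iii) contains the range $q\geq d$ of \cite[Theorem 4.1]{BDS}, and improves it to $q\geq d-1$ when $\deg\Cc^\vee<d$. The range in iii) is optimal for smooth curves, where $\vartheta=d-1$ and $M(F)_{3d-6}\neq0$. The last step of the proof is a variant of the argument for \cite[Theorem 2.11]{BDS}; for related bounds on arrangements of smooth curves, see \cite{Di24}.
\end{rem}

We end with the information carried by the map $\phi^2_q$ for $q=\lceil d/2\rceil$. We use the convention that $\binom m2=0$ for $m<2$.

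\begin{thm}\label{thm:half}
Let $\Cc$ be a reduced plane curve of degree $d\geq3$, and set $q_0=\lceil d/2\rceil$. Then
$$\dim\ker\phi^2_{q_0}=\binom{q_0-1}{2}+\binom{q_0-r_0}{2}.$$
In particular, this dimension determines $r_0$ and $\tau_0=(d-1)^2-r_0(d-1-r_0)$.
\begin{itemize}
\item[i)] If $\bar\kappa(U)\geq0$, then $\tau_0-\chi(U)+(v(\Cc)-1)/4\leq\tau(\Cc)\leq\tau_0$.
\item[ii)] Assume that $\Cc$ is rational cuspidal, that $U$ is of log general type, and that $\Cc$ is not one of the two exceptions in Theorem \ref{thm:main}. Then $\tau(\Cc)=\tau_0$, and $\Cc$ is free with exponents $d_1=r_0\geq2$ and $d_2=d-1-r_0$.
\item[iii)] Under the assumptions of ii), we have $\dim\cok\phi^1_q=\tau_0$ for all $q\geq d-2$, and for all $q\geq1$
$$\dim\cok\phi^2_q=\tau_0-\binom{d-1}{2}-\binom{d_1+1-q}{2}-\binom{d_2+1-q}{2}.$$
\end{itemize}
\end{thm}

\begin{proof}
By the proof of Theorem \ref{thm:forms}, a form $\alpha$ lies in $\ker\phi^2_q$ exactly when $F$ divides $\dd F\wedge\alpha$. As in \cite[Theorem 4.5]{BDS}, Euler's relation then gives
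$$\ker\phi^2_q\simeq S_{q-3}\oplus AR(F)_{q-2}.$$
The cross product of two $S$-independent syzygies is a nonzero polynomial multiple of $(F_x,F_y,F_z)$, so their degrees add up to at least $d-1$. As $2(q_0-2)<d-1$, all the elements of $AR(F)_{q_0-2}$ are multiples of one syzygy of degree $r$. Hence $\dim AR(F)_{q_0-2}=\binom{q_0-r}{2}$. Since $r_0=\min\{r,q_0-1\}$, this equals $\binom{q_0-r_0}{2}$, and it determines $r_0$.

By Theorem \ref{thm:known} ii), we have $\tau(\Cc)=\tau_0-\nu(\Cc)$. So i) follows from Theorem \ref{thm:defect}, and ii) from Theorem \ref{thm:main}. To see that $d_1\geq2$, note that $\tau(\Cc)$ is at most the total Milnor number $(d-1)(d-2)$, so that $d_1d_2\geq d-1$. Finally, iii) follows from Theorem \ref{thm:forms} i) and ii), because $N(F)=0$, $AR(F)\simeq S(-d_1)\oplus S(-d_2)$ and $\delta(\Cc)=\binom{d-1}{2}$.
\end{proof}

\begin{rem}
For a rational cuspidal curve, the cusps correspond to the distinct roots of the greatest common divisor of the $2$-minors of the Jacobian matrix of $(f_0,f_1,f_2)$. If $d\geq5$ and this polynomial has at least three distinct roots, then ii) and iii) apply, and no further freeness test is needed.
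\end{rem}

\end{document}
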